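\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\rk}{rk}

\title{Effective divisors on Hilbert schemes of elliptic ruled surfaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

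\begin{abstract}
Let $S$ be a $\PP^1$-bundle over an elliptic curve whose anticanonical class is nef but not semiample. We determine the cone of effective divisors of the Hilbert scheme $S^{[n]}$ for every $n\ge2$. The cone is closed and has infinitely many isolated extremal rays. They correspond to the corners of the graph of the function $2\int_0^x(\lfloor t\rfloor-\lfloor t/n\rfloor)\,dt$. As a consequence, the Albanese fibre of $S^{[n]}$ is a rationally connected manifold with nef anticanonical class which is not a Mori dream space.
\end{abstract}

\section{Introduction}

The purpose of this paper is to compute the effective cone $\Eff(S^{[n]})$ of the Hilbert scheme of $n$ points on two kinds of ruled surfaces over a complex elliptic curve $C$. These are the surfaces $\PP(\cO\oplus L)$, where $L$ has degree zero and infinite order, and the Atiyah surface. The cone has dimension four. In a basis $H,U,\delta,T$ defined in \S2 it is generated by $H$, $\delta$, $T$ and the classes
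$$
P_r=\alpha(r)H+U-r\delta\quad(r\ge1),\qquad
\alpha(x)=2\int_0^x\bigl(\lfloor t\rfloor-\lfloor t/n\rfloor\bigr)\,dt .
$$
The class $P_r$ is extremal exactly when $n$ does not divide $r$ (see Theorem \ref{Main}).

Finding $\Eff(S^{[n]})$ is a basic problem in the birational geometry of moduli of sheaves (see the survey \cite{Hu2}). For the plane it was solved by Huizenga \cite{Hu1}, after partial results in \cite{ABCH}. For K3 and abelian surfaces the answer is given in terms of the Mukai lattice (see \cite{BM}, \cite{Yo}). There are partial results for other rational surfaces in \cite{BC} and \cite{Ry}. The nef cone is known much more often (see \cite{B+}).

To our knowledge the effective cone has not been computed for all $n$ on any irrational ruled surface. The closest result is the computation by Fuentes Garc\'\i a \cite{FG} of Seshadri constants on elliptic ruled surfaces. It is closely related to our case $n=2$, for which we claim no novelty.

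We take the general plan from \cite{Hu1} and \cite{CHW}. Divisors come from vector bundles which satisfy interpolation. The dual curves come from varying the map in a two-term resolution of a general ideal sheaf. Our resolutions are those of Beilinson type on a projective bundle (see \cite{Or}), and there is one for each $r\ge1$. The stratification of maps between bundles on an elliptic curve which we use is of the kind studied by Feigin and Odesskii \cite{FO}.

For $r>n$ this plan does not apply as it stands. The interpolation divisor becomes reducible. Moreover, every pencil of resolutions has members which degenerate along a whole section of $S$. In \S3 we remove the superfluous components of the divisor. In \S4 we resolve the pencil by blowing up the offending sections, where a resolution of the same kind for a \emph{single} point appears. The two corrections turn out to be equal, and they account for the term $\lfloor t/n\rfloor$. Applications are given in \S5.

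We do not treat the other elliptic ruled surfaces, or base curves of higher genus. When $L$ has finite order the answer is different (see Remark \ref{Torsion}).

\section{Ruled surfaces and Hilbert schemes: definitions and examples}

We work over $\mathbb C$.

\begin{definition}\label{Surf}
Let $0\to\cO_C\to E\to L\to0$ be an extension on $C$ with $\deg L=0$. Let $\pi\colon S=\PP(E)\to C$ be the ruled surface with $\pi_*\cO(1)=E$. We say that $S$ has \emph{type I} if $L$ has infinite order. The extension then splits. We say that $S$ has \emph{type II} if $L=\cO_C$ and the extension does not split.
\end{definition}

From now on $S$ has type I or II. By Atiyah's classification \cite{At}, these are the $\PP^1$-bundles over $C$ with nef, non-semiample anticanonical class. We shall not use this description.

We have $\cO(1)=\cO(C_0)$, where $C_0$ is a section with normal bundle $L$. In type I there is a disjoint section $C_\infty$ with normal bundle $L^{-1}$. We call $C_0$ and $C_\infty$ in type I, and $C_0$ in type II, the \emph{boundary sections}. The normal bundle of a boundary section $\Gamma$ is denoted by $L_\Gamma$. If $h$ and $f$ are the numerical classes of $\Gamma$ and of a fibre, then
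$$
h^2=f^2=0,\qquad h\cdot f=1,\qquad K_S\equiv-2h,\qquad \chi(\cO_S)=0 .
$$
The complement $G$ of the boundary sections is a commutative algebraic group. It is an extension of $C$ by $\mathbb G_m$ in type I and by $\mathbb G_a$ in type II. Its translations extend to $S$ (see \cite[Ch.~VII]{Se1} and \cite{Se2}).

\begin{remark}\label{NoCurves}
The group $G$ contains no complete curve. Indeed, such a curve would trivialise the torsor $G\to C$ on a finite cover of $C$. In type I the norm would show that $L$ has finite order. In type II the trace would split $E$.
\end{remark}

\begin{example}\label{HB}{\it Degeneracy schemes.}
Let $\varphi\colon\cB\to\cA$ be a map of vector bundles of ranks $r$ and $r+1$ on a smooth variety. Its maximal minors define the degeneracy scheme $Z$. Suppose that $Z$ has codimension at least two. By the Hilbert--Burch theorem \cite[Theorems 18.18 and 20.15]{Ei}, $Z$ is empty or Cohen--Macaulay of pure codimension two, and the sequence
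$$
0\to\cB\to\cA\to I_Z\otimes\det\cA\otimes\det\cB^{-1}\to0
$$
is exact.

On $S$ take $\cA=\pi^*A$ and $\cB=\pi^*B\otimes\Lambda^{-1}$, where $\Lambda\equiv h$ and $\deg A=\deg B=-n$. Suppose that $\varphi$ is nondegenerate along the boundary sections. Then $Z$ is finite by Remark \ref{NoCurves}, and \emph{its length is $n$}. To see this, note that $\chi(\cA)=-n$, that $\chi(\cB)=0$, and that a line bundle of class $rh$ has Euler characteristic zero. We shall also use this for $n=1$.
\end{example}

Now let $n\ge2$. A divisor class $D$ on $S$ gives a class $D^{(n)}$ on $S^{[n]}$, pulled back from the symmetric product. Put $H=h^{(n)}$ and $F=f^{(n)}$. Thus $H$ is the class of the divisor $D_\Gamma$ of subschemes which meet a boundary section $\Gamma$. Let $2\delta$ be the class of the divisor of non-reduced subschemes. Let $T$ be the class of a fibre of the Albanese map $S^{[n]}\to C$, which adds the images of the $n$ points. Finally, put
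$$
U=nF-T .
$$
For a vector bundle $\cW$ on $S$, the tautological bundle $\cW^{[n]}$ has fibre $H^0(\cW|_Z)$ at $Z$, and
\begin{equation}\label{c1}
c_1(\cW^{[n]})=c_1(\cW)^{(n)}-(\rk\cW)\,\delta .
\end{equation}

\begin{example}\label{Test}{\it Four test curves.}
Let $\lambda$ be the curve obtained by moving one point along a fibre of $\pi$ and fixing $n-1$ general points. Let $\sigma$ be a general curve contracted by the Hilbert--Chow morphism. Let $\kappa$ be a linear pencil of divisors of degree $n$ on $C_0$.

To define the fourth curve, take $p_1,\dots,p_n\in G$ in distinct fibres of $\pi$ and consider
$$
j\colon S\to S^{[n]},\qquad j(x)=\{p_1+x,\dots,p_n+x\}.
$$
Put $\tau=j_*[C_0]$. The intersection numbers which we need are
$$
\begin{array}{c|cccc}
 & H & F & \delta & T\\ \hline
\lambda & 1&0&0&0\\
\sigma & 0&0&-1&0\\
\kappa & *&1&*&0\\
\tau & 0&n&0&n^2
\end{array}
$$
In particular $U\cdot\tau=0$. Since $b_2(S^{[n]})=4$ by \cite{Go}, the classes $H,U,\delta,T$ form a basis of $N^1(S^{[n]})_{\mathbb R}$. The curves $\lambda,\sigma,\kappa$ lie in Albanese fibres, and $G$ permutes these fibres transitively. Hence $H,U,\delta$ remain independent on each fibre.
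\end{example}

We write $\Eff(S^{[n]})$ for the convex cone generated by the numerical classes of effective divisors.

\begin{proposition}\label{Easy}
Let $D\equiv aH+bU-m\delta+cT$ be an effective divisor. Then $a\ge0$, $c\ge0$, and $aH+bU-m\delta\in\Eff(S^{[n]})$.
\end{proposition}

\begin{proof}
A general curve $\lambda$ is not contained in $D$, so $a\ge0$. For general $p_i$ the divisor $j^*D$ is defined and effective. As $C_0$ is nef, we get $n^2c=j^*D\cdot C_0\ge0$.

Choose an Albanese fibre $Y$ which is not contained in $D$. Its stabiliser $G_0\subset G$ has $n^2$ components, and the identity component is $\mathbb G_m$ or $\mathbb G_a$. This component acts on the projective scheme of effective divisors on $Y$ numerically equivalent to $D|_Y$. It has a fixed point by Borel's theorem. The sum of the $n^2$ translates of this fixed divisor is $G_0$-invariant. Since $S^{[n]}=G\times^{G_0}Y$, the sum extends to a $G$-invariant effective divisor $D'$ on $S^{[n]}$. By Example \ref{Test},
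$$
D'\equiv n^2(aH+bU-m\delta)+c'T .
$$
For general $p_i$ the orbit $j(G)$ is disjoint from $D'$. Then $j^*D'$ is supported on the boundary sections, and $n^2c'=j^*D'\cdot C_0=0$.
\end{proof}

\section{Construction of the generators}

\subsection{Maps between bundles on the elliptic curve}

Fix $r\ge1$ and put $k=\lfloor r/n\rfloor$. Let $B$ and $A$ be semistable bundles on $C$ with
$$
\rk B=r,\qquad \rk A=r+1,\qquad \deg B=\deg A=-n .
$$
The Euler form $\chi(X,X')=\rk X\deg X'-\rk X'\deg X$ on $C$ is skew-symmetric. The slope of $B$ is smaller than that of $A$. Hence $\Ext^1(B,A)=0$ and $\dim\Hom(B,A)=n$.

The stack of coherent sheaves on $C$ of given rank and degree has dimension zero. The semistable bundles form an irreducible open substack of finite type. Its general member is a direct sum of pairwise non-isomorphic stable bundles of the same rank and degree (see \cite{At}).

\begin{definition}
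A map $\psi\colon B\to A$ is \emph{regular} if it is injective on every fibre. It is \emph{special} in the following cases.

1) $k=0$, the map is injective, and the torsion of its cokernel has length one.

2) $k\ge1$, and $N=\ker\psi$ and $Q=\coker\psi$ are stable bundles of degree $-1$ and ranks $k$ and $k+1$.
\end{definition}

\begin{lemma}\label{Strata}
For $(B,A)$ in a dense open set, the regular maps are dense in $\Hom(B,A)$, and the maps which are neither regular nor special have codimension at least two.
\end{lemma}

\begin{proof}
Let $N$, $I$, $Q$ be the kernel, image and cokernel of $\psi$. Put $i=\rk N$ and $d=-\deg N$, and let $l$ be the length of the torsion of $Q$. Then $Q$ has rank $i+1$ and degree $-d$, so $\chi(N,Q)=d$. By boundedness only finitely many triples $(i,d,l)$ occur.

The stack of extensions of a fixed sheaf $X'$ by a fixed sheaf $X$ has dimension $-\chi(X',X)$. Hence the sheaves $Q$ with torsion of length $l$ form a stack of dimension $-(i+1)l$. A triple $(B,A,\psi)$ is given by $N$, $I$, $Q$ and the two extensions $B$ and $A$. So the triples with invariants $(i,d,l)$ form a stack of dimension at most
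$$
-\chi(I,N)-\chi(Q,I)-(i+1)l=\chi(B,A)-\chi(N,Q)-(i+1)l=n-d-(i+1)l .
$$
For general $(B,A)$ the corresponding subset of $\Hom(B,A)$ therefore has codimension at least $d+(i+1)l$.

Every nonzero subsheaf of $B$ has negative degree, so $i\ge1$ implies $d\ge1$. Apart from the regular maps, only the invariants $(0,0,1)$ and $(i,1,0)$ with $i\ge1$ can have codimension less than two, and they have codimension at least one. In both cases $A$ has a quotient bundle of rank $i+1$ and degree $-1$. Semistability of $A$ gives $(i+1)n\ge r+1$. Semistability of $B$ gives $in\le r$. Thus $i=k$.

It remains to check stability when $k\ge1$. A nonzero subsheaf of $N$ of smaller rank has degree at most $-1$, so $N$ is stable. If $Q$ were not stable, it would have a quotient bundle of rank at most $k$ and negative degree. This quotient would have slope at most $-1/k\le-n/r<-n/(r+1)$. That contradicts the semistability of $A$.
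\end{proof}

We call the pair $(B,A)$ \emph{general} if it satisfies three conditions.
\begin{itemize}
\item Lemma \ref{Strata} holds for $(B,A)$ and for $(B\otimes L^{-1},A)$.
\item Each of $A$ and $B$ is a sum of pairwise non-isomorphic stable bundles.
\item In type I, $\Hom(A\otimes L^{\pm1},A)=\Hom(B\otimes L^{\pm1},B)=0$.
\end{itemize}
These conditions hold on a dense open set. For the last one, compare the determinants of the stable summands and use that $L$ has infinite order. The next lemma uses only the last two conditions, so it also applies to $(B\otimes L^{-1},A)$.

\begin{lemma}\label{Trans}
Let $(B,A)$ be general and let $\psi\colon B\to A$ be special.

1) Let $k\ge1$ and $M\in\{\cO,L,L^{-1}\}$. Then $\Hom(N,Q\otimes M)$ has dimension one, and its nonzero elements are injective on every fibre. The natural map $\Hom(B,A\otimes M)\to\Hom(N,Q\otimes M)$ is surjective.

2) Let $k=0$. Let $p$ be the point where $\psi$ degenerates, let $v$ span $\ker\psi(p)$, and let $q$ be the projection of $A$ to $\coker\psi$ modulo torsion. Then $q(\psi'(v))\ne0$ for some $\psi'\in\Hom(B,A)$.
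\end{lemma}

\begin{proof}
1) We have $\chi(N,Q\otimes M)=1$, and $\Ext^1(N,Q\otimes M)=0$ by stability. A quotient bundle of $N$ of rank less than $k$ has degree at least $0$. A nonzero subsheaf of $Q\otimes M$ has degree at most $-1$. So a nonzero map $N\to Q\otimes M$ is injective and has saturated image.

Let $\mathcal K$ be the kernel of the surjection $\sHom(B,A\otimes M)\to\sHom(N,Q\otimes M)$. It is enough to show that $H^1(\mathcal K)=0$. With $I=\psi(B)$ there is an exact sequence
$$
0\to\sHom(I,I\otimes M)\to\sHom(I,A\otimes M)\oplus\sHom(B,I\otimes M)\to\mathcal K\to0 .
$$
By Serre duality, an element of $H^1(\mathcal K)^*$ is a pair of maps $A\otimes M\to I$ and $I\otimes M\to B$ which induce the same map $I\otimes M\to I$. We regard them as maps
$$
a\colon A\otimes M\to A,\qquad b\colon B\otimes M\to B .
$$
Then $a\psi=\psi b$, the image of $a$ lies in $I$, and $b$ vanishes on $N\otimes M$.

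If $M$ is nontrivial, then $a=b=0$ by generality. If $M=\cO$, then $a$ and $b$ act by scalars on the stable summands, and $\psi$ respects their eigenbundles $B_z$ and $A_z$. For $z\ne0$ we have $N\cap B_z=0$ and $A_z\subset I$. Hence $\psi\colon B_z\to A_z$ is an isomorphism. Nonzero summands of $A$ and $B$ have different slopes, so $A_z=B_z=0$. Thus $a=b=0$ in this case too.

2) Let $\mathcal K\subset\sHom(B,A)$ be the subsheaf of colength one defined by $q(\psi'(v))=0$. Again it is enough to show that $H^1(\mathcal K)=0$. An element of the dual space is a meromorphic map $g\colon A\to B$ with at most a simple pole at $p$, whose polar part is a multiple of $v\otimes q$.

Since $\psi(p)v=0$ and $q\psi=0$, the endomorphisms $a=\psi g$ and $b=g\psi$ have no poles. For $z\neq0$ the eigenbundle $A_z$ lies generically in the image of $\psi$. So $q$ vanishes on $A_z$, and $g$ has no pole on it. Then $z^{-1}g$ is inverse to $\psi\colon B_z\to A_z$, and $A_z=0$ as before. Hence $\psi g=0$, and $g=0$.
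\end{proof}

\subsection{Resolutions of the general ideal sheaf}

For a general pair $(B,A)$ put
$$
V=\Hom_S\bigl(\pi^*B(-C_0),\,\pi^*A\bigr).
$$
Let $B_\Gamma$ be the restriction of $\pi^*B(-C_0)$ to a boundary section $\Gamma$. It equals $B\otimes L^{-1}$ on $C_0$ and $B$ on $C_\infty$. The relevant groups $\Ext^1$ vanish, so restriction to $\Gamma$ gives an exact sequence
\begin{equation}\label{Restr}
0\to\Hom(B_\Gamma,A\otimes L_\Gamma^{-1})\to V\to\Hom(B_\Gamma,A)\to0 .
\end{equation}
Here a map which vanishes on $\Gamma$ is identified with its normal derivative. Thus $\dim V=2n$. In type I the two restrictions identify $V$ with $\Hom(B_{C_0},A)\oplus\Hom(B_{C_\infty},A)$.

Let $\mathcal M_r$ be the stack of triples $(B,A,\varphi)$ in which $(B,A)$ lies in a dense open set of general pairs and $\varphi\in V$ is regular on all boundary sections. By Lemma \ref{Strata} it is nonempty and irreducible of dimension $2n$. By Example \ref{HB} each triple gives a point $Z\in S^{[n]}$ and a resolution
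\begin{equation}\label{Res}
0\to\pi^*B(-C_0)\to\pi^*A\to I_Z(rC_0)\otimes\pi^*M\to0,
\end{equation}
where $M=\det A\otimes\det B^{-1}\in\operatorname{Pic}^0(C)$.

\begin{lemma}\label{Dom}
The morphism $\mathcal M_r\to S^{[n]}$ is dominant.
\end{lemma}

\begin{proof}
The bundle $A$ is the direct image of the cokernel in \eqref{Res}, and $\pi^*B(-C_0)$ is the kernel of the evaluation map. So $(Z,M)$ determines the triple up to isomorphism, and the automorphism group of the triple is $\mathbb C^*$. Hence the image of $\mathcal M_r$ in $S^{[n]}\times\operatorname{Pic}^0(C)$ has dimension $2n+1$.
\end{proof}

\subsection{Determinantal divisors}

For an integer $s\ge0$ put
\begin{equation}\label{Mu}
\mu_s=\sum_{i=0}^{s-1}\lfloor i/n\rfloor=\sum_{i\ge1}\max(s-in,0).
\end{equation}
Then $\alpha(s)=s(s-1)-2\mu_s$. Recall that $P_s=\alpha(s)H+U-s\delta$.

For $s\ge1$ let $W$ be a general semistable bundle on $C$ of rank $s$ and degree $n$. Put $\cW_s=\pi^*W((s-1)C_0)$. By \eqref{c1},
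\begin{equation}\label{Class}
c_1(\cW_s^{[n]})\equiv s(s-1)H+nF-s\delta=P_s+2\mu_sH+T .
\end{equation}

\begin{proposition}\label{Gen}
For every $s\ge1$ we have $P_s\in\Eff(S^{[n]})$.
\end{proposition}

\begin{proof}
By Proposition \ref{Easy} it is enough to find an effective divisor of class $P_s+T$.

Suppose first that $S$ has type I, and let $\Gamma$ be a boundary section. For $0\le i\le s$ the bundle $\pi_*\cW_s(-i\Gamma)$ is a sum of $s-i$ twists of $W$ by line bundles of degree zero. Therefore
\begin{equation}\label{Orders}
h^0(\cW_s(-i\Gamma))=n(s-i).
\end{equation}
In particular, the evaluation map $H^0(\cW_s)\otimes\cO\to\cW_s^{[n]}$ is a map between bundles of rank $ns$. Let $\vartheta$ be its determinant.

We check that $\vartheta\ne0$. For $s\ge2$ take $Z$ from \eqref{Res} with $r=s-1$. For $s=1$ take $n$ points in distinct fibres. In both cases $A'=\pi_*I_Z((s-1)C_0)$ is semistable of rank $s$ and degree $-n$. For general $W$ the bundles $W^*$ and $A'$ have no common stable factor. So $H^0(I_Z\otimes\cW_s)=\Hom(W^*,A')=0$.

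Next we bound the order of $\vartheta$ along $D_\Gamma$. At a general point of $D_\Gamma$ the subscheme is reduced, and exactly one of its points lies on $\Gamma$. By \eqref{Orders}, $H^0(\cW_s)$ has a basis with $n$ elements vanishing to order $i$ along $\Gamma$, for each $i=0,\dots,s-1$. Expand $\vartheta$ along the $s$ rows which belong to the point near $\Gamma$. Each $s\times s$ minor in these rows vanishes to order at least the sum of the $s$ smallest of these orders. That sum is $\mu_s$. Hence
$$
\operatorname{div}\vartheta-\mu_sD_{C_0}-\mu_sD_{C_\infty}
$$
is effective. Its class is $P_s+T$ by \eqref{Class}.

For type II we specialise. Let $\Delta$ be an affine neighbourhood of the origin in $\operatorname{Pic}^0(C)$, and let $\mathcal L$ be a Poincar\'e bundle on $C\times\Delta$. Top cohomology commutes with base change, so $H^1(\mathcal L^{-1})\to H^1(\cO_C)$ is surjective. This gives a smooth family of ruled surfaces over $\Delta$ with central fibre of type II. The fibres over the points of infinite order have type I. In the corresponding family of Hilbert schemes, the effective divisors of numerical class $P_s+T$ are parametrised by a scheme proper over $\Delta$. Its image is dense, so it contains the origin.
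\end{proof}

\section{The effective cone}

We extend $\alpha$ by zero to negative arguments. It is a convex piecewise linear function on $\mathbb R$.

\begin{theorem}\label{Main}
Let $S$ be a surface of type I or II and let $n\ge2$. The cone $\Eff(S^{[n]})$ is closed. A class $aH+bU-m\delta+cT$ belongs to it if and only if $c\ge0$ and either
$$
b>0,\quad a\ge b\,\alpha(m/b),\qquad\text{or}\qquad b=0,\quad a\ge0,\quad m\le0 .
$$
The extremal rays of the cone are spanned by $H$, $\delta$, $T$ and the classes $P_r$ with $r\ge1$ and $n\nmid r$.
\end{theorem}

\begin{corollary}\label{Infinite}
For every $n\ge2$ the cone $\Eff(S^{[n]})$ has infinitely many isolated extremal rays. They accumulate only at the ray of $H$, which is the anticanonical ray.
\end{corollary}

\begin{proof}
We have $\alpha(r)\sim(1-1/n)r^2$ and $K_{S^{[n]}}=K_S^{(n)}\equiv-2H$.
\end{proof}

To prove the theorem we construct, for each $r\ge1$, a moving curve orthogonal to $P_r$ and $P_{r+1}$. Fix a general pair $(B,A)$ as in \S3 and a general line $\PP^1$ in the projective space of $V$. Its members $\varphi_t$ form a map
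$$
\Phi\colon\ \cB=\pi^*B(-C_0)\boxtimes\cO(-1)\ \longrightarrow\ \cA=\pi^*A\boxtimes\cO
$$
on the threefold $X=S\times\PP^1$. By Lemma \ref{Strata} and \eqref{Restr}, $\varphi_t$ is regular on all boundary sections except for finitely many \emph{special values} of $t$. At a special value it is special on one boundary section, and regular on the other if there is one.

\begin{lemma}\label{Flat}
There are a composition $\widetilde X\to X$ of $\nu\ge0$ blow-ups of elliptic curves and a map of vector bundles $\widetilde\Phi\colon\widetilde\cB\to\cA$ on $\widetilde X$ with the following properties. Here $R$ is the sum of the total transforms of the $\nu$ exceptional divisors, and pull-backs are omitted from the notation.

1) The map $\widetilde\Phi$ agrees with $\Phi$ outside the special fibres. Its degeneracy scheme $\mathcal Z$ is finite and flat of degree $n$ over $\PP^1$, and it embeds in $X$. So it defines a morphism $\gamma\colon\PP^1\to S^{[n]}$.

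2) We have $\det\widetilde\cB=(\det\cB)(kR)$. For every vector bundle $\mathcal F$ on $X$ we have $\chi(\widetilde\cB\otimes\mathcal F)=\chi(\cB\otimes\mathcal F)$.

3) Each centre maps isomorphically to a boundary section in a fibre of $X\to\PP^1$. Its normal bundle has degree zero, and the earlier exceptional divisors have degree zero on it.

4) We have $R\cdot\mathcal Z=\nu$ and $H\cdot\gamma>0$. If $k=0$ then $\nu=0$. If $k\ge1$ then $\nu=2H\cdot\gamma$.
\end{lemma}

\begin{proof}
On $\Gamma\times\PP^1$ the degree two part of $c(\cA)/c(\cB)$ equals
$$
c_1(\cB)^2-c_2(\cB)-c_1(\cA)c_1(\cB)=2nr-n(r-1)-nr=n\ne0 .
$$
So the cokernel of $\Phi$ on this surface is not a line bundle, and every boundary section has a special value. Over a non-special value the degeneracy scheme is finite of length $n$ by Example \ref{HB}.

Suppose we have found $\widetilde\Phi$ whose degeneracy scheme is finite over $\PP^1$. This scheme is then Cohen--Macaulay of pure dimension one, and hence flat of degree $n$. So we only have to examine a special value. We call it $t=0$, and we let $\psi$ be the restriction of $\varphi_0$ to the section $\Gamma$ on which it is special.

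\smallskip
{\it The case $k=0$.} We take $\widetilde X=X$ and $\widetilde\Phi=\Phi$. We must show that $\varphi_0$ does not degenerate along an irreducible curve. Such a curve is not $\Gamma$. In type I it misses the other boundary section, so it is orthogonal to $h$ and misses $\Gamma$ too. This contradicts Remark \ref{NoCurves}.

In type II we use the notation of Lemma \ref{Trans}(2). Near $p$ the degeneracy scheme of $\varphi_0$ is given by two equations. Their differential is a linear map from $T_pS$ to the plane $\coker\psi(p)$. It is nonzero on $T_p\Gamma$, because the torsion has length one. It maps $T_p\Gamma$ into $\ker q$, because $q\psi=0$.

If we add to $\varphi_0$ an element $\psi'$ of the subspace in \eqref{Restr}, the normal derivative changes by $\psi'(v)$. By Lemma \ref{Trans}(2), the differential is therefore invertible outside a subset of $V$ of codimension at least two. A general line avoids this subset. Then $p$ is an isolated point of the degeneracy scheme, and Remark \ref{NoCurves} shows that the scheme is finite.

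In both types $\gamma$ meets $D_\Gamma$ without being contained in it. Hence $H\cdot\gamma>0$.

\smallskip
{\it The case $k\ge1$.} Along $\Gamma\times\{0\}$ the map $\Phi$ has constant rank, with kernel $N$ and cokernel $Q$. The normal bundle of this curve is $\mathcal N=L_\Gamma\oplus\cO$. The derivative of $\Phi$ in the normal directions is a map
$$
d\Phi\colon N\otimes\mathcal N\to Q .
$$
We claim that for a general line both of its components are nonzero.

By \eqref{Restr} and Lemma \ref{Trans}(1) with $M=L_\Gamma^{-1}$, the first component vanishes only on a subset of $V$ of codimension at least two. By the same lemma with $M=\cO$, the second component vanishes only if the line lies in a hyperplane determined by $\varphi_0$. Such lines form a family of dimension at most $(2n-2)+(2n-3)$. The Grassmannian of lines has dimension $4n-4$, so the claim follows. By Lemma \ref{Trans}(1), both components are injective on every fibre.

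Blow up $\Gamma\times\{0\}$. The exceptional divisor $S'$ is the bundle of lines in $\mathcal N$, and $\cO(S')$ restricts to the tautological line bundle $\cO_{S'}(-1)$. Let $\cB'\subset\cB(S')$ be the sheaf of sections whose polar part lies in $N$. It is locally free, and there is an exact sequence
\begin{equation}\label{Elem}
0\to\cB\to\cB'\to N\otimes\cO_{S'}(-1)\to0 .
\end{equation}
In suitable local frames $\Phi$ is the direct sum of an identity matrix and a $(k+1)\times k$ matrix $\Psi$ which vanishes on the centre. So $\Phi$ extends to a map $\Phi'\colon\cB'\to\cA$, obtained by dividing $\Psi$ by a local equation of $S'$. On $S'$ the map $\Phi'$ has the same kernels, cokernels and degeneracy scheme as
\begin{equation}\label{Der}
d\Phi\colon N\otimes\cO_{S'}(-1)\to Q .
\end{equation}
The strict transform of $S\times\{0\}$ meets $S'$ along the section defined by $L_\Gamma\subset\mathcal N$. There \eqref{Der} is nondegenerate. By Remark \ref{NoCurves}, the degeneracy scheme on this strict transform is finite and lies in $G$.

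\smallskip
{\it Type I.} The surface $S'$ has type I. The restrictions of \eqref{Der} to its boundary sections are the two components of $d\Phi$. By Example \ref{HB} with $n=1$, the degeneracy scheme on $S'$ is one reduced point off these sections. No further blow-up is needed.

\smallskip
{\it Type II.} Now $\mathcal N$ is trivial, and the two components of $d\Phi$ are nonzero multiples of one map $\psi_0\colon N\to Q$. Choose local fibre coordinates on $G$ with $x_i=x_j+a_{ij}$, where $(a_{ij})$ is a nonzero class in $H^1(\cO_C)$. Then $y_i=1/x_i$ is a local equation of $\Gamma$, and $t/y_i=tx_i$ is a fibre coordinate on $S'$. The map \eqref{Der} vanishes on one section
$$
\Gamma'=\{t=0,\ tx_i=z\}\subset S',\qquad z\in\mathbb C^*,
$$
and is nondegenerate elsewhere.

The functions $t$ and $w_i=tx_i-z$ are normal coordinates along $\Gamma'$, and $w_i=w_j+ta_{ij}$. So the normal bundle of $\Gamma'$ is the non-split extension of $\cO$ by $\cO$. Its trivial subbundle is the direction tangent to $S'$. Along $\Gamma'$ the map $\Phi'$ again has kernel $N$ and cokernel $Q$.

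We repeat the construction with centre $\Gamma'$. The new exceptional divisor $S''$ has type II, and it meets the strict transform of $S'$ along its boundary section. On that section the new derivative is a nonzero multiple of $\psi_0$. By Example \ref{HB} with $n=1$, the degeneracy scheme on $S''$ is one reduced point off the boundary section. There is no degeneracy on the strict transform of $S'$.

\smallskip
We carry out this construction at every special value. The resulting scheme $\mathcal Z$ is finite over $\PP^1$. Over each special value exactly one point of $\mathcal Z$ lies on the exceptional locus. It is a reduced point of the fibre, so $\mathcal Z\to\PP^1$ is \'etale there. This point maps to $\Gamma$, while the rest of the fibre lies in $G$. Hence $\mathcal Z$ embeds in $X$, which proves 1).

Property 2) follows from \eqref{Elem}, since $\cO_{S'}(-1)$ has no cohomology on the fibres of $S'$. Property 3) holds by construction.

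At the exceptional point of $\mathcal Z$, the function $t$ is a local equation of the total transform of each exceptional divisor over $t=0$. It is also a local equation of the pull-back of $\Gamma\times\PP^1$. Therefore $R\cdot\mathcal Z=\nu$, and $H\cdot\gamma$ is the number of special values for $\Gamma$. In type I there are two boundary sections and one blow-up for each special value. In type II there is one section and there are two blow-ups for each special value. This proves 4).
\end{proof}

\begin{lemma}\label{Orth}
We have $P_r\cdot\gamma=P_{r+1}\cdot\gamma=T\cdot\gamma=0$.
\end{lemma}

\begin{proof}
The curve $\gamma$ is rational, so $T\cdot\gamma=0$. Put $\mathcal D=\det\cA\otimes\det\cB^{-1}$. It is the exterior product of a line bundle of class $rh$ on $S$ and $\cO(r)$. By Example \ref{HB} and Lemma \ref{Flat}(2) we have an exact sequence
\begin{equation}\label{Big}
0\to\widetilde\cB\to\cA\to I_{\mathcal Z}(-kR)\otimes\mathcal D\to0 .
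\end{equation}
Let $s\in\{r,r+1\}$ and put $\mathcal F=\cW_s\boxtimes\cO(-1)$. We claim that
$$
\chi(\cA\otimes\mathcal F\otimes\mathcal D^{-1})=\chi(\cB\otimes\mathcal F\otimes\mathcal D^{-1})=0 .
$$
By the K\"unneth formula and Riemann--Roch on $S$, these numbers are multiples of $(s-r)\chi(A\otimes W)$ and $(s-r-1)\chi(B\otimes W)$ respectively. We have $\chi(A\otimes W)=0$ for $s=r+1$ and $\chi(B\otimes W)=0$ for $s=r$. This proves the claim. Now \eqref{Big} and Lemma \ref{Flat}(2) give
\begin{equation}\label{Chi}
\chi\bigl(\widetilde X,\mathcal F(-kR)\bigr)=\chi\bigl(\mathcal Z,\mathcal F(-kR)\bigr).
\end{equation}
The right-hand side equals $\deg\gamma^*\cW_s^{[n]}-ks\nu$.

To compute the left-hand side, we start from $\chi(X,\mathcal F)=0$ and treat one blow-up at a time. If $J$ is the ideal of the centre and $S'$ is the exceptional divisor, the derived direct image of $\cO(-kS')$ is $J^k$. By Lemma \ref{Flat}(3), the sheaf $\cO/J^k$ is filtered by bundles of degree zero on the centre, of total rank $k(k+1)/2$. On the centre $\mathcal F$ has degree $c_1(\cW_s)\cdot h=n$, and twisting by earlier exceptional divisors does not change this degree. So each blow-up lowers the Euler characteristic by $nk(k+1)/2$. Hence \eqref{Chi} gives
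$$
\deg\gamma^*\cW_s^{[n]}=\nu\Bigl(ks-n\frac{k(k+1)}2\Bigr)=\nu\sum_{i=1}^k(s-in).
$$
Since $kn\le r<r+1\le(k+1)n$, the last sum equals $\mu_s$ by \eqref{Mu}. By Lemma \ref{Flat}(4) we have $\nu\mu_s=2\mu_sH\cdot\gamma$. (For $k=0$ both sides are zero.) Comparing with \eqref{Class} we obtain $P_s\cdot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $D\equiv aH+bU-m\delta+cT$ be an effective divisor. Put
$$
\alpha'_r=\alpha(r+1)-\alpha(r)=2\bigl(r-\lfloor r/n\rfloor\bigr).
$$
For every $r\ge0$ we can write
$$
D\equiv\bigl((r+1)b-m\bigr)P_r+(m-rb)P_{r+1}+z_rH+cT,
$$
where
$$
z_r=a-b\,\alpha(r)-(m-rb)\,\alpha'_r .
$$
Let $r\ge1$. By Lemma \ref{Dom} we can choose the pair $(B,A)$ and the line so that $\gamma$ is not contained in $D$. Lemmas \ref{Flat} and \ref{Orth} then give $z_r\ge0$. By Proposition \ref{Easy}, also $z_0=a\ge0$ and $c\ge0$. Thus $\Eff(S^{[n]})$ lies in the closed cone $\Sigma$ defined by
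$$
c\ge0,\qquad z_r\ge0\quad(r\ge0).
$$
As $r\to\infty$ we have $z_r=b(1-1/n)r^2+O(r)$. So $b\ge0$ on $\Sigma$. If $b=0$, the inequalities $z_r\ge0$ say that $a\ge0$ and $m\le0$. If $b>0$, they say that $a\ge b\,\alpha(m/b)$, because $\alpha$ is the maximum of its linear pieces. So $\Sigma$ is the cone described in the theorem.

Conversely, take a class in $\Sigma$. If $m\le0$, it equals $aH+bP_1+(b-m)\delta+cT$. If $m>0$, then $b>0$, and we choose $r\ge0$ with $r\le m/b\le r+1$. All coefficients in the decomposition above are then non-negative, and $P_0=P_1+\delta$. So $\Sigma$ is generated by $H$, $\delta$, $T$ and the classes $P_r$ with $r\ge1$. By Proposition \ref{Gen} they all lie in $\Eff(S^{[n]})$.

It remains to list the extremal rays. The face $b=0$ is spanned by the independent classes $H$, $\delta$, $T$. The other extremal rays have $c=0$ and correspond to the corners of the graph of $\alpha$. For $r\ge1$ the jump $\alpha'_r-\alpha'_{r-1}$ equals $2$ if $n\nmid r$ and $0$ otherwise. There is no corner at $0$.
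\end{proof}

\begin{example}
For $n=2$ the extremal classes other than $H$, $\delta$, $T$ are
$$
P_{2i+1}=2i(i+1)H+U-(2i+1)\delta,\qquad i\ge0
$$
(compare \cite{FG}). For $n=3$ the first pairs $(r,\alpha(r))$ which give extremal rays are
$$
(1,0),\quad(2,2),\quad(4,10),\quad(5,16),\quad(7,32),\quad(8,42).
$$
\end{example}

\section{Albanese fibres and interpolation}

We give two consequences of Theorem \ref{Main}. The first shows that the infinitely many extremal rays are already visible on a rationally connected variety.

\begin{corollary}
Let $Y$ be a fibre of the Albanese map of $S^{[n]}$, where $n\ge2$. Then $Y$ is a smooth rationally connected projective variety of dimension $2n-1$ with nef anticanonical class. Its pseudoeffective cone is not polyhedral. In particular, $Y$ is not a Mori dream space.
\end{corollary}

\begin{proof}
All Albanese fibres are translates of each other, so they are smooth. We have $-K_Y\equiv2H|_Y$, which is nef. The variety $Y$ maps onto a complete linear system $\PP^{n-1}$ on $C$, with general fibre $(\PP^1)^n$. It is rationally connected by \cite{GHS}.

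Let $\Pi\subset N^1(Y)_{\mathbb R}$ be the span of $H$, $U$, $\delta$. The construction in the proof of Proposition \ref{Easy} applies to any effective divisor on $Y$ whose class lies in $\Pi$. It shows that a multiple of this class is the restriction of an effective class on $S^{[n]}$. The subspace $\Pi$ contains an ample class. Hence the pseudoeffective cone of $Y$ meets $\Pi$ in the cone of Theorem \ref{Main} with $c=0$. That cone is not polyhedral.
\end{proof}

The second consequence bounds the first Chern class of any bundle whose sections interpolate arbitrary values at $n$ points.

\begin{corollary}
Let $\cW$ be a vector bundle of rank $m\ge1$ on $S$ with $c_1(\cW)\equiv ah+df$. Suppose that $H^0(\cW)\to H^0(\cW|_Z)$ is surjective for some subscheme $Z$ of length $n\ge2$. Then $d>0$ and
$$
a\ \ge\ \frac{2d}{n}\int_0^{nm/d}\bigl(\lfloor t\rfloor-\lfloor t/n\rfloor\bigr)\,dt .
$$
\end{corollary}

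\begin{proof}
Choose $nm$ sections which restrict to a basis on $Z$. Their determinant defines an effective divisor of class $aH+dF-m\delta$. Since $F=(U+T)/n$, we can apply Theorem \ref{Main} with $b=c=d/n$.
\end{proof}

\begin{remark}\label{Torsion}
The hypothesis on $L$ cannot be dropped. Suppose that $E=\cO\oplus L$, where $L$ has finite order $e$. Then $|eC_0|$ is a pencil. The forms of degree $n-1$ in two generators of this pencil interpolate arbitrary values at $n$ general points. So $e(n-1)H-\delta$ is effective, although it lies outside the cone of Theorem \ref{Main}. Thus the effective cone of the Hilbert scheme jumps at every torsion point of $\operatorname{Pic}^0(C)$.
\end{remark}

\end{document}
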